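\documentclass[a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Algebraicity of Nash sets via asymmetric cobordism: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ghiloni and Tancredi proved that a compact Nash set which is strongly asymmetric Nash cobordant to a compact real algebraic set is semialgebraically homeomorphic to a real algebraic set. We give a short direct proof of this theorem. We write down one rational function on the cobordism whose fibre over $0$ is the given Nash set and whose fibre over $1$ is an algebraic model of it. The cobordism is not blown down, re-embedded or re-stratified. We also recover their characterization, in terms of cobordism to a point, of the compact Nash sets having an algebraic structure.
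\end{abstract}

\section{The algebraization problem: earlier work}

Which spaces are homeomorphic to real algebraic sets? For compact smooth manifolds, the answer came from cobordism. Nash \cite{Na} realized each of them as a union of components of a real algebraic set. Wallace \cite{Wa} removed the unwanted components when the manifold bounds. Tognoli \cite{To} removed them in general, using the algebraic representatives of the unoriented cobordism classes supplied by Milnor \cite{Mi}.

Singular spaces are much less understood. Akbulut and King characterized topologically the real algebraic sets with isolated singularities \cite{AK81} and those of dimension at most $3$ \cite{AK}. In higher dimension, many further local obstructions arise from the work of McCrory and Parusi\'nski \cite{MP}. This led Ghiloni and Tancredi \cite{GT} to concentrate on Nash sets.

\medskip
\noindent\textsl{Algebraization problem (compact case):} \textit{Does every compact Nash set have the semialgebraic homeomorphism type of a real algebraic set?}
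\medskip

The main theorem of \cite{GT} is a singular counterpart of Tognoli's cobordism argument. It gives a positive answer for each compact Nash set which is cobordant, in a suitable sense, to a real algebraic set. The Nash--Tognoli theorem has since been refined in other directions: see \cite{GS} for models defined over the rationals, including the case of isolated singularities, and \cite{Ba} for the embedding dimension. As far as we know, however, the problem above is still open, and the proof in \cite{GT} is the only available proof of that theorem. Our purpose is to give a simpler one.

\section{The results}

We follow the terminology of \cite{BCR} and \cite{GT}. A \emph{Nash subset} of an open semialgebraic set $\Omega \subset \R^n$ is the common zero set of finitely many Nash functions on $\Omega$, and a \emph{Nash set} is a Nash subset of some such $\Omega$. It has an \emph{algebraic structure} when it is semialgebraically homeomorphic to a real algebraic set. Topological terms refer to the euclidean topology. Semialgebraic Whitney stratifications are finite and have Nash strata. We write $t:=x_{m+1}$ for the last coordinate of $\R^{m+1}$, and we regard $\R^m$ as the hyperplane $\{t=0\}$.

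\begin{Def}[{\cite[Definition 2.1]{GT}}] \label{def:cob}
Let $M$ and $M' \subset \R^n$ be compact Nash sets. We call $M$ \emph{asym-Nash cobordant to $M'$} if, for some $m \geq n$, there are a compact Nash subset $S$ of $\R^{m+1}$ and a compact Nash set $N \subset S$ such that:
\begin{itemize}
\item[(i)] $M$ and $N$ are semialgebraically homeomorphic;
\item[(ii)] $S \cap \R^m$ is the disjoint union of $N$ and $M'=M' \times \{0\}$;
\item[(iii)] some open semialgebraic neighborhood $W$ of $N$ in $S$ has a semialgebraic Whitney stratification $\{W_i\}_i$ whose strata are transverse to $\R^m$.
\end{itemize}
We call $M$ \emph{strongly asym-Nash cobordant to $M'$} if we can also arrange that
\begin{itemize}
\item[(iv)] $S$ is a union of connected components of its Zariski closure in $\R^{m+1}$.
\end{itemize}
\end{Def}

Here is the theorem we are going to prove.

\begin{Thm}[{\cite[Theorem 2.2]{GT}}] \label{thm:main}
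Let $M$ be a compact Nash set, strongly asym-Nash cobordant to a compact real algebraic set $M'$. Then $M$ has an algebraic structure.
\end{Thm}

The difficulty is that nothing is assumed along $M'$. This set may be arbitrarily singular and $S$ need not be transverse to $\R^m$ there, so a small perturbation of $t$ may acquire new zeros near $M'$.

The original proof overcomes this by changing the cobordism three times. It is re-embedded so that $M'$ becomes projectively closed \cite[Lemma 3.1]{GT}. Then $M'$ is blown down algebraically to a point \cite[Theorem 2.3]{GT}. A further embedding moves the unwanted components of the Zariski closure out of a box, and a cusp-shaped region is used to cut out and stratify a neighborhood of $N$ \cite[Lemmas 3.4 and 3.5]{GT}. Finally, the result is intersected with the hypersurfaces $(t-1)^2+(x_1^2+\dots+x_m^2)^h=1$, and a perturbation lemma identifies the intersection with $N$ \cite[Lemma 3.2 and Theorem 2.4]{GT}.

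We leave the cobordism as it is. Let $X$ be the Zariski closure of $S$. We choose a polynomial $q$ which vanishes exactly on $M'$, is small on $S$ and is large on $X \setminus S$. For large $k$, the function $t/q^k$ on $S \setminus M'$ is a proper stratified submersion over $(-2,2)$. Its fibre over $0$ is $N$, and its fibre over $1$ is a copy of the real algebraic set
\begin{equation} \label{eq:model}
Y_k:=\{(x,y) \in X \times \R \mid t(x)=q(x)^k, \ y\,q(x)=1\}.
\end{equation}

Two ideas here are borrowed. Separating components by a polynomial which is small on some and large on the others goes back to Wallace \cite{Wa}. Cutting with a hypersurface having high contact with $\R^m$, controlled by an estimate of \L ojasiewicz type, is what Ghiloni and Tancredi do when $M'$ is a point. What we add is that the powers of a single polynomial perform both tasks, along an arbitrary $M'$, and that the isotopy lemma applies directly to the quotient $t/q^k$ with the given stratification.

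The full characterization of \cite{GT} then follows in a few lines. It contains Theorems 2.3 and 2.4 of that paper, which were the two halves of the original proof.

\begin{Cor} \label{cor:equiv}
For a compact Nash set $M$, the following are equivalent:
\begin{itemize}
\item[$(a)$] $M$ has an algebraic structure;
\item[$(b)$] $M$ is strongly asym-Nash cobordant to a point;
\item[$(c)$] $M$ is asym-Nash cobordant to a point;
\item[$(d)$] $M$ is strongly asym-Nash cobordant to a compact real algebraic set.
\end{itemize}
\end{Cor}

\section{Proofs of the results}

The first subsection contains the whole proof of Theorem \ref{thm:main}, and the second derives the corollary. No result of \cite{GT} is assumed.

\subsection{Proof of Theorem \ref{thm:main}}

Besides the Weierstrass approximation theorem, we use three standard facts.

\begin{itemize}
\item[(A)] \emph{Polynomial growth} \cite[Proposition 2.6.2]{BCR}. If $\varphi$ is a continuous semialgebraic function on a closed semialgebraic subset of $\R^n$, then $|\varphi(x)| \leq c(1+\|x\|^2)^j$ for some $c>0$ and some integer $j \geq 1$.

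\item[(B)] \emph{\L ojasiewicz inequality} \cite[Corollary 2.6.7]{BCR}. If $f$ and $g$ are continuous semialgebraic functions on a compact semialgebraic set and $f^{-1}(0) \subset g^{-1}(0)$, then $|g|^j \leq c|f|$ for some $c>0$ and some integer $j \geq 1$.

\item[(C)] \emph{Semialgebraic first isotopy lemma} \cite{CS}. Let $A \subset \R^n$ be a locally closed semialgebraic set with a semialgebraic Whitney stratification, and let $I$ be an open interval. Let $u:A \lra I$ be the restriction of a Nash function defined on an open semialgebraic neighborhood of $A$. If $u$ is proper and is a submersion on each stratum, then any two fibres of $u$ are semialgebraically homeomorphic. (The case of a general $I$ is equivalent to the case $I=\R$, since $I$ is Nash isomorphic to $\R$.)
\end{itemize}

The original proof also relies on the Weierstrass theorem, on (A), on a special case of (B) and on (C).

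We start by constructing $q$.

\begin{Lem} \label{lem:q}
Let $S \subset \R^{m+1}$ be compact, let $M' \subset S$ be a real algebraic set and let $T \subset \R^{m+1}$ be a closed semialgebraic set disjoint from $S$. Then there is a polynomial $q \geq 0$ on $\R^{m+1}$ such that
\[
q^{-1}(0)=M', \qquad q \leq 1/2 \ \text{ on } S, \qquad q \geq 1+|t| \ \text{ on } T.
\]
\end{Lem}

\begin{proof}
Take a polynomial $p \geq 0$ with zero set $M'$, scaled so that $p \leq 1/4$ on $S$. Let $\rho$ be a positive constant multiple of $1+\|x\|^2$ with $\rho \leq 1$ on $S$.

The function $\varphi:=(1+|t|)/p$ is continuous and semialgebraic on $T$. By (A), $\varphi \leq c\rho^j$ on $T$ for some $c$ and $j$. Hence, for a large integer $\ell$, we have $\varphi \leq \rho^\ell$ on $T \cap \{\rho \geq 2\}$. The set $T_0:=T \cap \{\rho \leq 2\}$ is compact and disjoint from $S$. Let $g$ be a polynomial approximating within $1$ the continuous function equal to $0$ on $S$ and to $1+\sqrt{\varphi}$ on $T_0$. Then $g^2+\rho^\ell$ is positive everywhere, at most $2$ on $S$ and at least $\varphi$ on $T$. Set $q:=p\,(g^2+\rho^\ell)$.
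\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S$, $N$, $W$ and $\{W_i\}_i$ be as in Definition \ref{def:cob}. We may assume $N \neq \emptyset$. Let $X$ be the Zariski closure of $S$. By (iv), $T:=X \setminus S$ is a finite union of connected components of $X$, so it is closed and semialgebraic. Take $q$ as in Lemma \ref{lem:q}. For each integer $k \geq 1$, put
\[
u_k:=t/q^k \ \text{ on } \R^{m+1} \setminus M',
\qquad
A_k:=\{x \in S \setminus M' \mid |u_k(x)|<2\}.
\]
The set $A_k$ is semialgebraic and open in $S$, hence locally closed.

\smallskip
\textit{Step I. For large $k$, we have $A_k \subset W$ and $u_k:A_k \lra (-2,2)$ is proper.}

Fix $\varepsilon>0$ so small that the compact set $K:=\{x \in S \mid \dist(x,N) \leq \varepsilon\}$ lies in $W \setminus M'$. On the compact semialgebraic set $Q:=\{x \in S \mid \dist(x,N) \geq \varepsilon\}$, every zero of $t$ belongs to $M'$ by (ii), so it is a zero of $q$. By (B), $q^j \leq c|t|$ on $Q$ for some $c$ and $j$. Since $q \leq 1/2$ on $S$, for all large $k$ we get
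\[
2q^k \leq 2^{1+j-k}c\,|t| \leq |t| \quad \text{on } Q.
\]
Thus $A_k$ misses $Q$, and so $A_k \subset K \subset W$. If $J \subset (-2,2)$ is compact, then $A_k \cap u_k^{-1}(J)=K \cap u_k^{-1}(J)$, which is compact because $u_k$ is continuous on $K$.

\smallskip
\textit{Step II. For large $k$, the function $u_k$ is a submersion on each $A_k \cap W_i$.}

Suppose not. Then, for some fixed $i$ and infinitely many $k$, there is a point $z_k \in A_k \cap W_i \subset K$ at which $du_k$ vanishes on the tangent space $\tau_k:=T_{z_k}W_i$. Passing to a subsequence, we may assume that $z_k \to z \in K$ and that $\tau_k \to \tau$ in the Grassmannian. Since $|t(z_k)|<2q(z_k)^k \leq 2^{1-k}$, the point $z$ lies in $K \cap \R^m=N$.

Differentiating $t=u_kq^k$ gives $dt=q^k\,du_k+k\,u_k\,q^{k-1}dq$. Evaluating at $z_k$, we find
\[
|dt(v)| \leq 2k\,2^{1-k}\,\big(\max\nolimits_S\|dq\|\big)\,\|v\| \quad \text{for all } v \in \tau_k.
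\]
In the limit, $dt$ vanishes on $\tau$; that is, $\tau \subset \R^m$. By Whitney's condition $a$ (or by continuity, if $z \in W_i$), $\tau$ contains the tangent space at $z$ of the stratum through $z$. That stratum is therefore not transverse to $\R^m$, contrary to (iii).

\smallskip
\textit{Step III. The fibres over $0$ and $1$.}

Fix $k$ large enough for Steps I and II. As $A_k$ is open in $W$, the nonempty sets $A_k \cap W_i$ form a semialgebraic Whitney stratification of $A_k$. By (C), the fibres of $u_k:A_k \lra (-2,2)$ over $0$ and over $1$ are semialgebraically homeomorphic. The first is $N$, by (ii). The second is
\[
\{x \in S \mid t(x)=q(x)^k, \ q(x) \neq 0\}.
\]
In this formula we may replace $S$ by $X$, because $q^k \geq q>|t|$ on $T$. Hence $x \longmapsto (x,1/q(x))$ is a semialgebraic homeomorphism from the second fibre onto the real algebraic set $Y_k$ of \eqref{eq:model}. By (i), $M$ is semialgebraically homeomorphic to $Y_k$.
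\end{proof}

\subsection{Proof of Corollary \ref{cor:equiv}}

Implication $(b) \Longrightarrow (c)$ is trivial and $(d) \Longrightarrow (a)$ is Theorem \ref{thm:main}. Two implications remain.

\begin{proof}[Proof of implication $(a) \Longrightarrow (b)$]
We apply the classical algebraic one-point compactification (see \cite[Section 3.5]{BCR}) to a cylinder. Let $V=P^{-1}(0) \subset \R^m$ be semialgebraically homeomorphic to $M$, where $m \geq 1$ and $P$ is a polynomial of degree $e$. As $V$ is compact, a translation gives $0 \notin V$. Regard $P$ as a polynomial on $\R^{m+1}$ and let $\iota(x):=x/\|x\|^2$ be the inversion of $\R^{m+1} \setminus \{0\}$. The set
\[
S:=\iota(V \times \R) \cup \{0\}
\]
is bounded, and it is the zero set of the polynomial $\|x\|^{2e+2}P(\iota(x))$. So $S$ is compact and satisfies (iv). Since $\iota$ is a Nash automorphism preserving $\R^m \setminus \{0\}$, conditions (i) and (ii) hold with $N:=\iota(V \times \{0\})$ and $M':=\{0\}$. Finally, choose a semialgebraic Whitney stratification $\{V_i\}_i$ of $V$ (see \cite[Section 9.7]{BCR}). The stratification $\{\iota(V_i \times \R)\}_i$ of $W:=S \setminus \{0\}$ satisfies (iii).
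\end{proof}

\begin{proof}[Proof of implication $(c) \Longrightarrow (d)$]
This argument is the one of \cite[Subsection 3.1]{GT}. Let $S$ and $N$ satisfy (i)--(iii) with $M'=\{w\}$. Write $S=f^{-1}(0)$ for a Nash function $f$ on $\R^{m+1}$. By the Artin--Mazur theorem \cite[Theorem 8.4.4]{BCR}, there is a Nash map $g:\R^{m+1} \lra \R^r$ such that the image of the embedding $\sigma(x):=(x,f(x),g(x))$ is a connected component of a real algebraic set $V \subset \R^{m+1} \times \R \times \R^r$.

The compact Nash subset $\sigma(S)$ of $\R^{m+2+r}$ is then open in the real algebraic set $V \cap (\R^{m+1} \times \{0\} \times \R^r)$, and hence in its own Zariski closure. Moreover, $\sigma$ preserves the coordinate $t$. After moving this coordinate to the last place, the sets $\sigma(S)$, $\sigma(N)$, $\{\sigma(w)\}$ and the strata $\sigma(W_i)$ satisfy (i)--(iv). Since $\{\sigma(w)\}$ is a compact real algebraic set, $(d)$ holds.
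\end{proof}

\end{document}
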